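\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}

\title{The logarithmic factor in the Erd\H{o}s--Rogers $(s,s+2)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H os--Rogers function $f_{s,t}(n)$ is the largest $m$ such that every $K_t$-free graph on $n$ vertices has $m$ vertices spanning no $K_s$. Janzer and Sudakov proved that $f_{s,s+2}(n)=O\big(n^{\frac{2s-3}{4s-5}}(\log n)^3\big)$. We reduce the exponent of the logarithm from $3$ to $\frac{3}{4s-5}$ for every $s\geq 4$, and in the smallest open case we prove that $f_{3,5}(n)=O(n^{3/7}(\log n)^{2/7})$. We also show that the exponent of the logarithm cannot be taken below $\frac{2}{4s-5}$ using graphs which have at least a constant fraction of the triangles of a random graph of the same density. Our bound on $f_{3,5}$ reaches this limit.
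\end{abstract}

\section{Introduction}

For a graph $G$ and an integer $s\geq 2$, let $\alpha_s(G)$ be the largest number of vertices in a $K_s$-free induced subgraph of $G$. The Erd\H os--Rogers function $f_{s,t}(n)$, introduced in \cite{ER}, is the least value of $\alpha_s(G)$ among $K_t$-free graphs $G$ on $n$ vertices. For $s=2$ it is the inverse of an off-diagonal Ramsey number. We regard $s$ and $t$ as fixed and let $n$ tend to infinity.

The case $t=s+1$ is now understood up to a constant factor. Following work of Dudek and R\"odl \cite{DR}, Wolfovitz \cite{Wol} and Dudek, Retter and R\"odl \cite{DRR}, among others, Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} proved that $f_{s,s+1}(n)=O(\sqrt{n\log n})$, and this is tight (see \cite{BJS} for the history).

Much less is known when $t=s+2$. Sudakov \cite{Sud} showed that $f_{s,s+2}(n)\geq n^{\frac12-\frac{1}{6s-6}-o(1)}$. In the other direction, Janzer and Sudakov \cite{JS} extended the construction of Mattheus and Verstra\"ete \cite{MV} for $r(4,k)$ and obtained
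\begin{equation}\label{eq:JS}
f_{s,s+2}(n)=O\left(n^{\frac{2s-3}{4s-5}}(\log n)^3\right),
\end{equation}
which improved a bound of Gowers and Janzer \cite{GJ}. Brada\v c, Janzer and Sarkar \cite{BJS} later recovered $f_{3,5}(n)\leq n^{3/7}(\log n)^{O(1)}$ from a different construction, due to Brada\v c \cite{Bra}. Very recently the case $s=2$ was settled: it was shown by Chen \cite{Chen}, and by another method in \cite{Hex}, that $r(4,k)=\Theta(k^3/\log^2 k)$, or equivalently $f_{2,4}(n)=\Theta(n^{1/3}(\log n)^{2/3})$. Our main result improves \eqref{eq:JS} in all the remaining cases.

\begin{theorem}\label{thm:main}
We have $f_{3,5}(n)=O\left(n^{3/7}(\log n)^{2/7}\right)$, and for every $s\geq 4$,
$$f_{s,s+2}(n)=O\left(n^{\frac{2s-3}{4s-5}}(\log n)^{\frac{3}{4s-5}}\right).$$
\end{theorem}

We do not improve the power of $n$. It was observed in \cite{JS} that doing so requires graphs with far fewer triangles than a random graph of the same density. In the concluding remarks we show that such graphs are already needed in order to beat $n^{\frac{2s-3}{4s-5}}(\log n)^{\frac{2}{4s-5}}$ by more than a constant factor. Thus Theorem \ref{thm:main} reaches this barrier for $s=3$, and is within a factor $O((\log n)^{1/(4s-5)})$ of it for larger $s$.

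The work closest to ours is Chen's proof for $s=2$ \cite[Section 2]{Chen}. He places random blow-ups of projective planes at the nodes of a binary tree, keeps an edge only if its ends have a common neighbour at no more than one earlier level, and multiplies failure probabilities over many levels. We use the same scheme. What is new here is the construction of two structures rich in copies of $K_s$ which can replace the planes, and an analysis of the scheme which applies to them.

\section{The proof}

Fix $s\geq 3$. Logarithms are natural, and implied constants may depend on $s$. Put $\kappa=2$ if $s=3$ and $\kappa=3$ otherwise, and let
$$\psi(t)=\left(\frac{t^{2s-2}}{(\log t)^{\kappa}}\right)^{1/(2s-3)}.$$
We will construct $K_{s+2}$-free graphs with $\Omega(m\psi(m))$ vertices in which every $m$ vertices span a $K_s$. They are assembled from the following objects. In a digraph, we call $y$ a \emph{common neighbour} of $z$ and $z'$ if it is an out-neighbour of both or an in-neighbour of both.

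\begin{definition}
A \emph{pattern} on a finite set $Z$ consists of a loopless digraph on $Z$ (opposite arcs are allowed) and two symmetric relations $L_1,L_2\subset Z^2$ such that the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item There are no $z_1,\dots,z_{s+1}$ with $z_i\to z_j$ for all $i<j$.
\item If $z$ and $z'$ have a common neighbour, then $(z,z')\in L_1$.
\item If $(z,z')\notin L_2$ and $y,y'$ are (possibly equal) common neighbours of $z$ and $z'$, then $(y,y')\in L_2$ and there is no arc between $y$ and $y'$.
\end{enumerate}
A relation $L\subset Z^2$ is \emph{$(\rho,\delta)$-sparse} if $|L\cap(Y\times Y')|\leq\delta|Y||Y'|$ for all $Y,Y'\subset Z$ of size at least $\rho|Z|$.
\end{definition}

The next proposition is proved in Sections \ref{sec:three} and \ref{sec:general}.

\begin{proposition}\label{prop:pattern}
There is $c=c(s)>0$ such that the following holds for all sufficiently large $t$. Let $(\log t)^{-3}\leq\delta\leq c$ and $\rho=\delta^{-5}\psi(t)^{-1/2}$. Then there are a set $Z$ with $3\leq|Z|\leq t^3$ and a random pattern on $Z$ with these properties.
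\begin{enumerate}[label=(\roman*)]
\item In every outcome, $L_1$ is $(\rho,\delta)$-sparse and $L_2$ is $(\rho^2,\delta)$-sparse.
\item Let $W_1,\dots,W_s$ be disjoint sets of size $w$, where $t\leq w\leq t^{1+c}$, and let $\Gamma$ be a fixed graph on their union with at most $w^2/100$ edges. Let $\pi$ be a uniformly random map from this union to $Z$, independent of the pattern. With probability at least $1-t^{-cw}$, there are $x_1\in W_1,\dots,x_s\in W_s$, independent in $\Gamma$, such that $\pi(x_i)\to\pi(x_j)$ for all $i<j$.
\end{enumerate}
\end{proposition}

Let $b=s^4$, $\tau=\log\frac{s}{s-1}$ and $\delta_*=\min(c,1/(1200s^2))$. By continuity, there is $\theta\in(0,1)$ such that every probability distribution on $[b]$ with fewer than $s$ atoms of mass at least $\theta$ has entropy at most $\log s-\tau/2$. Choose constants $R_0$, $K$ and $C$ in this order, each sufficiently large in terms of $s$ and the earlier ones.

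By passing to induced subgraphs, it suffices to prove Theorem \ref{thm:main} when $n=b^h$ for a large integer $h$. Let $m$ be the large solution of $m\psi(m)=Cn$, so that
$$m=\Theta\left(n^{\frac{2s-3}{4s-5}}(\log n)^{\frac{\kappa}{4s-5}}\right)\qquad\text{and}\qquad n^{3/7}\leq m\leq n.$$
For $0\leq j\leq h$, set
$$m_j=\frac{m}{s^{j}},\qquad t_j=\frac{m_j}{(j+2)^{K}},\qquad \delta_j=\frac{\delta_*}{(j+2)^{2}},\qquad \rho_j=\delta_j^{-5}\psi(t_j)^{-1/2}.$$
Since $s^h=n^{1/4}$, we have $t_j\geq n^{1/6}$, and hence $\delta_j\geq(\log t_j)^{-3}$.

Our vertex set is $[b]^h$, ordered lexicographically. A \emph{class of depth $j$} is the set of all words with a given prefix of length $j$. If $j<h$, it is the union of $b$ classes of depth $j+1$, its \emph{children}. A pair of distinct vertices \emph{splits at} the smallest class containing both. For every class $B$ of depth $j<h$, take a random pattern from Proposition \ref{prop:pattern} with parameters $t_j$ and $\delta_j$, and a uniformly random map $\pi_B$ from $B$ to its ground set. All these choices are independent. We write $\delta_B=\delta_j$ and $\rho_B=\rho_j$, and say that $x,y\in B$ are \emph{$i$-linked at $B$} if $(\pi_B(x),\pi_B(y))$ belongs to the relation $L_i$ of this pattern.

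A pair which splits at $A$ is \emph{closed} if it is $2$-linked at some class $B\supsetneq A$, or $1$-linked at two different classes $B,B'\supsetneq A$. We define a graph $G$ by joining a pair $x<y$ which splits at $A$ if it is not closed and $\pi_A(x)\to\pi_A(y)$.

\begin{lemma}\label{lem:free}
The graph $G$ is $K_{s+2}$-free.
\end{lemma}

\begin{proof}
Let $Q$ be a clique of size at least $s+1$ and let $A$ be the smallest class containing it. By (P1), two vertices $x,y\in Q$ lie in the same child $A'$ of $A$. They are adjacent, so they are not $2$-linked at $A$. For every $v\in Q\setminus A'$, the point $\pi_A(v)$ is a common neighbour of $\pi_A(x)$ and $\pi_A(y)$. By (P3), two vertices of $Q\setminus A'$ cannot be adjacent: if they are in the same child then they form a closed pair, and otherwise the required arc is missing. Hence $|Q\setminus A'|=1$, and by (P2) any two vertices of $Q\cap A'$ are $1$-linked at $A$.

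If $|Q|=s+2$, we can apply the same argument to $Q\cap A'$. This gives a pair in $Q$ which is $1$-linked at two classes strictly containing the one at which it splits. Such a pair is closed, a contradiction.
\end{proof}

It remains to find a $K_s$ in every large set. Let $A$ be a class of depth $j$. Here and below we write
$$R=\lceil R_0\log(j+2)\rceil,\qquad u_j=\frac{\theta\, b^{-R}m_j}{2(j+R)}.$$
Note that $u_j\geq t_j$, because $K$ is large. Suppose that $j+R\leq h$. We call $U\subset A$ \emph{spread in $A$} if
$$\frac{m_j}{2(j+R)}\leq|U|\leq 2m_j$$
and every class of depth $j+R$ contains at most $m_js^{-R}$ vertices of $U$. We call $U$ \emph{clean in $A$} if for every class $B\subset A$ of depth less than $j+R$ and every $W\subset U\cap B$ with $|W|\geq u_j$, at most $|W|^2/(100s^2)$ closed pairs in $W$ split at $B$. Being spread does not depend on the random choices. The following key lemma is proved in Section \ref{sec:clean}.

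\begin{lemma}\label{lem:clean}
With probability $1-o(1)$, every set of at least $m$ vertices has a subset which is both spread and clean in some class.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a class $A$ of depth $j$ and a set $U$ which is spread in $A$. Call a class $B\subset A$ of depth less than $j+R$ \emph{useful} if $|U\cap B|\geq b^{-R}|U|$ and at least $s$ children of $B$ each contain at least $\theta|U\cap B|$ vertices of $U$. Let $\Sigma$ be the sum of $|U\cap B|/|U|$ over the useful classes.

The class of depth $j+R$ containing a uniformly random vertex of $U$ has entropy at least $R\log s-\log(2(j+R))$. By the chain rule, this entropy is a weighted sum, over the classes $B\subset A$ of depth less than $j+R$, of the entropies of the distributions of $U\cap B$ among the children of $B$. The weights $|U\cap B|/|U|$ add up to $R$. There are fewer than $b^R$ of them, so those below $b^{-R}$ add up to at most $1$. By the choice of $\theta$,
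$$R\log s-\log(2(j+R))\leq R(\log s-\tau/2)+(1+\Sigma)\log b.$$
As $R_0$ is large, $\log(2(j+R))+\log b\leq\tau R/4$, and so $\Sigma\geq\tau R/(4\log b)\geq 12/(c\theta)$.

For each useful class $B$, fix subsets $W_1,\dots,W_s$ of $U$, each of size $w=\lceil\theta|U\cap B|\rceil$, lying in $s$ different children of $B$ in increasing order. If $B$ has depth $i$, then
$$t_i\leq t_j\leq u_j\leq w\leq 2m_j\leq t_i(\log n)^{O(1)}\leq t_i^{1+c}.$$
Let $\Gamma_B$ be the graph of closed pairs between different sets $W_a$. Let $\mathcal E_B$ be the event that $\Gamma_B$ has at most $w^2/100$ edges and that $G$ has no $K_s$ with one vertex in each $W_a$. If $U$ is clean in $A$ and spans no $K_s$, then all the events $\mathcal E_B$ occur.

Expose the patterns and maps one class at a time, in order of depth. The graph $\Gamma_B$ is known before the turn of $B$, and $\mathcal E_B$ is decided at that turn. By Proposition \ref{prop:pattern}(ii), its conditional probability is at most $t_i^{-cw}\leq n^{-c\theta|U\cap B|/6}$. So the probability that $U$ is clean in $A$ and spans no $K_s$ is at most $n^{-c\theta\Sigma|U|/6}\leq n^{-2|U|}$. Summing over all $A$ and $U$ gives at most $2n\sum_{u\geq2}n^{u}n^{-2u}=o(1)$. By Lemma \ref{lem:clean}, we have $\alpha_s(G)<m$ with probability $1-o(1)$. Together with Lemma \ref{lem:free}, this proves the theorem.
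\end{proof}

\subsection{Finding clean subsets}\label{sec:clean}

We first show that a distribution on which a sparse relation is dense must give noticeable mass to one of a few small sets.

\begin{lemma}\label{lem:containers}
Let $L$ be a symmetric $(\rho,\delta)$-sparse relation on $Z$, where $|Z|\geq3$, and let $r=\lceil\delta^{-2}\log|Z|\rceil$. There is a family $\mathcal C$ of at most $2|Z|^r$ subsets of $Z$, each of size less than $\rho|Z|$, with the following property. If $\mu$ is a probability measure on $Z$ with $(\mu\times\mu)(L)\geq6\delta$, then $\mu(S)\geq\delta$ for some $S\in\mathcal C$.
\end{lemma}

\begin{proof}
Write $L(z)=\{z':(z,z')\in L\}$. For the empirical measure $\nu$ of a sequence in $Z^r$, define
$$Y=\{z:\nu(L(z))\geq4\delta\},\qquad Y'=\{z:|L(z)\cap Y|\geq2\delta|Y|\}.$$
Let $\mathcal C$ consist of all sets $Y$ and $Y'$ arising in this way which have size less than $\rho|Z|$.

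Given $\mu$, Hoeffding's inequality provides a sequence with $|\nu(L(z))-\mu(L(z))|\leq\delta$ for all $z$, since $2|Z|e^{-2r\delta^2}<1$. Outside $Y$ we have $\mu(L(z))\leq5\delta$, so $\mu(Y)\geq\delta$. Moreover,
$$\sum_{z\in Z}\mu(z)|L(z)\cap Y|=\sum_{z\in Y}\mu(L(z))\geq3\delta|Y|,$$
so $\mu(Y')\geq\delta$. At least $2\delta|Y||Y'|$ pairs of $Y\times Y'$ belong to $L$, so one of $Y$ and $Y'$ has size less than $\rho|Z|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:clean}]
Fix all the patterns. For each class $B$ of depth less than $h$ and each $i\in\{1,2\}$, Lemma \ref{lem:containers} applied to $L_i$ gives $\exp(O(\log^6n))$ sets of density less than $\rho_B^i$. We call their preimages under $\pi_B$ the \emph{$i$-containers of $B$}. A binomial variable with mean at most $\xi$ exceeds $2\xi+x$ with probability at most $2^{-x}$. Hence, with probability $1-o(1)$, the following hold for all classes $A$ and all $B\neq B'$.
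\begin{itemize}
\item Every $2$-container of $B$ has at most $2\rho_B^2|A|+\log^7n$ vertices in $A$.
\item Every $1$-container of $B$ and every $1$-container of $B'$ have at most $2\rho_B\rho_{B'}|A|+\log^7n$ common vertices in $A$.
\end{itemize}
Assume this, and let $|T|\geq m$. Choose a class $A$, of maximum depth $j$, with $|T\cap A|\geq m_j$. From $b^{h-j}\geq m_j$ we get $j\leq16h/21$, so $j+R\leq h$. Take $U_0\subset T\cap A$ of size $\lceil m_j\rceil$, and let $\mathcal B$ be the set of classes of depth less than $j+R$ which meet $A$. Below, the exponents in $(j+2)^{O(1)}$ may depend on $R_0$ and $K$, but not on $C$. In particular, $|\mathcal B|\leq j+b^R\leq(j+2)^{O(1)}$.

For $B\in\mathcal B$ and $i\in\{1,2\}$ we build a set $E_i^B$, starting from the empty set. Suppose that some $W\subset(U_0\cap B)\setminus E_i^B$ has size at least $u_j$, and that at least $6\delta_B|W|^2$ ordered pairs in $W$ are $i$-linked at $B$. By Lemma \ref{lem:containers}, some $i$-container of $B$ contains at least $\delta_B|W|$ vertices of $W$. Add this container to $E_i^B$, and repeat for as long as possible. The number of steps is at most $|U_0|/(\delta_Bu_j)\leq(j+2)^{O(1)}$.

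If $B\in\mathcal B$ has depth $a$, then $\psi(t_a)\geq(t_a/m)^2\psi(m)$. Since $a<j+R$, this gives
$$\rho_B^2|A|\leq\delta_a^{-10}s^{2a}(a+2)^{2K}\cdot\frac{m}{Cn}\cdot\frac{n}{s^{4j}}\leq(j+2)^{O(1)}\,\frac{s^{-j}m_j}{C}.$$
Delete from $U_0$ all vertices which lie in some $E_2^B$, or in $E_1^B\cap E_1^{B'}$ for some $B\neq B'$. As $C$ and $n$ are large, the number of deleted vertices is at most
$$(j+2)^{O(1)}\left(\frac{s^{-j}m_j}{C}+\log^7n\right)\leq\frac{m_j}{2}.$$
Each remaining vertex is in at most one set $E_1^B$. By the pigeonhole principle, there are a depth $a_0<j+R$ and a set $U$ of at least $m_j/(2(j+R))$ remaining vertices which avoids $E_1^B$ whenever $B$ has depth different from $a_0$. The maximality of $j$ shows that $U$ is spread in $A$.

Let $B$ and $W$ be as in the definition of a clean set. A closed pair in $W$ which splits at $B$ is either $2$-linked at some $B'\supsetneq B$, or $1$-linked at some $B'\supsetneq B$ of depth different from $a_0$. The set $W$ avoids the corresponding sets $E_2^{B'}$ and $E_1^{B'}$. Hence there are at most $12\sum_a\delta_a|W|^2\leq|W|^2/(100s^2)$ such pairs, and $U$ is clean in $A$.
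\end{proof}

\subsection{A pattern for $s=3$}\label{sec:three}

Here we prove Proposition \ref{prop:pattern} for $s=3$. The pattern is deterministic. Its digraph is Brada\v c's digraph on non-incident point-line pairs \cite{Bra} (see also \cite[Section 3]{Chen}), built from a part of the plane in which most pairs of points are not collinear.

Choose a prime $q$ with $\psi(t)^{1/2}/40\leq q\leq\psi(t)^{1/2}/20$. Then $q=t^{2/3-o(1)}$ and $q^3\log q\leq t^2/8000$. Let $\eta=\delta/8$, take $\Lambda\subset\mathbb F_q$ of size $d=\lfloor\eta q\rfloor$ and put $X=\Lambda\times\mathbb F_q$. Define a graph $F$ on $X$, possibly with loops, by
$$(x_1,x_2)\sim(y_1,y_2)\quad\text{if}\quad x_2+y_2=x_1y_1.$$
Each vertex has exactly one neighbour in each of the $d$ columns $\{x_1\}\times\mathbb F_q$, and two distinct vertices have at most one common neighbour.

Let $M$ be the adjacency matrix of $F$. We claim that $\|Mf\|^2\leq q\|f\|^2$ whenever $f:X\to\mathbb R$ has sum zero. Write $f=f_0+f_1$, where $f_0$ is constant on columns and $f_1$ has sum zero on each column. Then $Mf_0=0$ and
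$$\|Mf_1\|^2\leq\sum_{y_1,y_2\in\mathbb F_q}\Big(\sum_{x_1\in\Lambda}f_1(x_1,x_1y_1-y_2)\Big)^2=q\|f_1\|^2,$$
which proves the claim. Applying it to $1_Y-|Y|/|X|$ for a non-empty $Y\subset X$, we see that
\begin{equation}\label{eq:mixing}
\text{all but at most $4q^3/|Y|$ vertices of $F$ have at least $|Y|/(2q)$ neighbours in $Y$.}
\end{equation}

Let $Z=X^2$ and call $(u,v)\in Z$ \emph{proper} if $u\not\sim v$. Put $(u,v)\to(u',v')$ if both points are proper and $u\sim v'$. Note that this forces $u\neq u'$ and $v\neq v'$. The points $(u,v)$ and $(u',v')$ are in relation $L_1$ if at least one of the pairs $u,u'$ and $v,v'$ has a common neighbour in $F$. They are in relation $L_2$ if both pairs have one, or $u=u'$, or $v=v'$.

If $(u_i,v_i)\to(u_j,v_j)$ for all $1\leq i<j\leq4$, then $u_1\neq u_2$ have two distinct common neighbours $v_3,v_4$ in $F$. This is impossible, so (P1) holds. Property (P2) is clear. If two points are not in relation $L_2$, then either all their common neighbours have the same first coordinate or all have the same second coordinate. This gives (P3).

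\begin{proof}[Proof of Proposition \ref{prop:pattern} for $s=3$]
(i) We have $\rho\geq\delta^{-5}/(40q)$ and $|X|\geq\eta q^2/2$. If $c$ is small, it follows that $\rho|X|\geq q/\eta$ and $\rho^2|X|\geq1/\eta$. Choose independent uniformly random points from sets $Y,Y'\subset Z$.

Suppose that both sets have density at least $\rho$. The distributions $f,f'$ of the two first coordinates have all their values at most $1/(\rho|X|)\leq\eta/q$. So these coordinates have a common neighbour with probability at most
$$f^{T}M^2f'\leq d^2/|X|+q\|f\|\|f'\|\leq2\eta.$$
The same holds for the second coordinates, so $L_1$ is $(\rho,\delta)$-sparse.

Now suppose that both sets have density at least $\rho^2$. The two points agree in a given coordinate with probability at most $1/(\rho^2|X|)\leq\eta$. The $0/1$ matrix $P=M^2-dI$ records the pairs of distinct vertices with a common neighbour. We can write $P=\beta J+P_0$, where $J$ is the all-ones matrix, $\beta=(d^2-d)/|X|\leq\eta$ and $P_0$ has operator norm at most $q$. Every entry of $P\otimes P-P_0\otimes P_0$ is at most $2\beta$. Hence the average of $P\otimes P$ over $Y\times Y'$ is at most
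$$2\beta+\frac{q^2}{\sqrt{|Y||Y'|}}\leq2\eta+\frac{q^2}{(\rho|X|)^2}\leq3\eta.$$
Since $5\eta\leq\delta$, the relation $L_2$ is $(\rho^2,\delta)$-sparse.

(ii) We adapt an argument of Alon and R\"odl \cite{AR}. Taking $c\leq1/50$, we have $q^{1.5}\leq w\leq q^{1.6}$. Also, $|X|=q^{2-o(1)}$. We refer to $\pi(x)$ as the label of $x$. For $i=1,2$, let $W_i'$ be the set of vertices in $W_i$ of degree at most $w/10$ in $\Gamma$, so that $|W_i'|\geq4w/5$.

First expose the labels in $W_3$ one by one. Discard a vertex if its label is not proper or has the same second coordinate as an earlier label. This has conditional probability at most $1/q+w/|X|\leq q^{-1/3}$. So, except with probability $2^wq^{-w/12}$, at most $w/4$ vertices are discarded, and we assume this. For $x\in W_1'$ and $y\in W_2'$, let $S_{xy}\subset X$ be the set of second coordinates of the labels of those remaining vertices of $W_3$ which are adjacent in $\Gamma$ to neither $x$ nor $y$. Then $|S_{xy}|\geq w/2$.

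Fix $x\in W_1'$. It has at least $w/2$ non-neighbours $y\in W_2'$ in $\Gamma$, and we expose their labels one by one. If $y$ receives a proper label $(u,v)$, we say that it \emph{covers} every $p\in X$ such that $p\sim v$ and some element of $S_{xy}$ is adjacent in $F$ to both $u$ and $p$. If $x$ later receives a proper label whose first coordinate is covered, then we obtain the desired triple.

Let $Y$ be the set of uncovered vertices just before the turn of $y$, and suppose that $|Y|\geq q^{1.9}$. We apply \eqref{eq:mixing} three times.
\begin{itemize}
\item The set $S'$ of elements of $S_{xy}$ with at least $|Y|/(2q)$ neighbours in $Y$ has size at least $w/2-4q^{1.1}\geq w/4$.
\item All but $16q^{1.5}$ choices of $u$ have at least $w/(8q)$ neighbours in $S'$. The neighbourhoods of these neighbours pairwise meet only in $u$. So their union meets $Y$ in a set $Y'$ of size at least $w|Y|/(20q^2)\geq q^{1.4}/20$.
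\item Given such a $u$, all but $80q^{1.6}$ choices of $v$ have at least $w|Y|/(40q^3)$ neighbours in $Y'$.
\end{itemize}
Thus, with conditional probability at least $1-q^{-1/3}$, the vertex $y$ covers at least a $w/(40q^3)$ fraction of $Y$. As $w^2\geq8000q^3\log q$, any $w/4$ such steps would leave fewer than $q^{1.9}$ vertices uncovered. So the probability that at least $q^{1.9}$ vertices are uncovered at the end is at most $2^wq^{-w/12}$.

Suppose that this happens for no $x\in W_1'$, and expose the labels in $W_1'$. Each of them independently fails to give the desired triple in the way described above with probability at most $q^{1.9}/|X|+1/q\leq q^{-1/20}$. The total probability of failure is therefore at most
$$(w+1)2^wq^{-w/12}+q^{-w/25}\leq t^{-w/50}.\qedhere$$
\end{proof}

\subsection{A pattern for $s\geq4$}\label{sec:general}

For larger $s$ we start from randomly placed complete $s$-partite graphs, as in \cite{GJ}. Set
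$$\eta=\delta^2,\quad k=\lfloor\eta\psi(t)\log t\rfloor,\quad \ell=\log k,\quad p=\ell/k,\quad N=\lfloor\sqrt\eta\,k^{3/2}/\ell^2\rfloor,\quad r=\lceil\ell/\eta\rceil.$$
Then $t=k^{(2s-3)/(2s-2)+o(1)}$ and $r=(\log k)^{O(1)}$. If $c$ is small, we also have
\begin{equation}\label{eq:sizes}
\rho^2k\geq\eta^{-3}\ell\qquad\text{and}\qquad \sqrt k/\eta\leq\rho k\leq t/2.
\end{equation}
Let $Z=[k]$. Choose \emph{blocks} $B_1,\dots,B_N\subset Z$ by putting each point in each block independently with probability $p$, and independently give each point of each block a uniformly random colour from $[s]$. Let $F(z)$ be the union of $\{z\}$ and all blocks containing $z$. For $S\subset Z$, let $X(S)$ be the set of points outside $S$ which lie in at least two blocks meeting $S$.

\begin{lemma}\label{lem:typical}
With probability $1-o(1)$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every block has at most $10\ell$ points, and every point is in at most $2Np$ blocks.
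\item If $v_1,v_2\leq k^{1/2000}$, then there are at most $1.01(v_1+1.5v_2)$ incidences between any $v_1$ points and $v_2$ blocks.
\item We have $|X(S)|\leq\ell$ whenever $|S|=2$, and $|X(S)|\leq20\eta r^2$ whenever $|S|=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the Chernoff bound. In (b) we have $v_1v_2p\leq k^{-0.998}$. So for given $v_1,v_2\geq1$ the failure probability is at most $k^{(v_1+1.5v_2)(1-1.01\cdot0.998)}\leq k^{-0.007(v_1+v_2)}$, and these bounds add up to $o(1)$.

For (c), expose the incidences of the points of $S$, and suppose that at most $2Np|S|$ blocks meet $S$. Then $|X(S)|$ is binomial with mean at most $k(2Np^2|S|)^2/2\leq2\eta|S|^2$. It exceeds the stated bound with probability at most $(e/\ell)^\ell=o(k^{-2})$ if $|S|=2$, and at most $(e/10)^{20\eta r^2}\leq k^{-20r}$ if $|S|=r$. A union bound over $S$ finishes the proof.
\end{proof}

Call the system of blocks \emph{typical} if it satisfies (a), (b) and (c). In a typical system two points share at most four blocks, by (b). Hence, for all $z\neq z'$,
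\begin{equation}\label{eq:degrees}
|F(z)|\leq20Np\ell+1\leq\sqrt k\qquad\text{and}\qquad|F(z)\cap F(z')|\leq50\ell.
\end{equation}
Given $Y\subset Z$, call a point $y\in Z$ \emph{poor} if $|F(y)\cap Y|\leq\eta|Y|$, and \emph{rich} otherwise.

\begin{lemma}\label{lem:poor}
Suppose that the system is typical and $|Y|\geq r$. Then only $O(\eta|Y|^2)$ pairs $(z,z')\in Y^2$ satisfy $z,z'\in F(y)$ for some poor point $y$.
\end{lemma}

\begin{proof}
We first show that in any set $S$ of size $r$, only $O(\eta r^2)$ pairs of distinct points lie together in a set $F(y)$ with $|F(y)\cap S|\leq10\eta r$.

The \emph{weight} of a block $B$ is $|B\cap S|$. Let $\mathcal M_i$ be the set of blocks of weight at least $i$, so $|\mathcal M_2|\leq4r^2$. If $e_0$ is the total weight of $\mathcal M_2$, then (b) gives $e_0\leq1.01(r+0.75e_0)$, so $e_0=O(r)$. In particular, only $O(\ell r)=O(\eta r^2)$ pairs in $S$ share a block.

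Let $\mathcal B(y)$ be the set of blocks containing $y$ and a point of $S\setminus\{y\}$, and note that $|\mathcal B(y)|\leq4r$. Two points of $F(y)\cap S$ which share no block must lie in two different blocks of $\mathcal B(y)$. If $\mathcal B(y)$ consists of exactly two blocks, both of weight one, then $y\in X(S)$ and $y$ accounts for at most one such pair. By (c), these points account for $O(\eta r^2)$ pairs in total.

Let $Q\subset S\cup X(S)$ be the set of all other points with $|\mathcal B(y)|\geq2$. For $y\in Q$, let $\sigma(y)$ be the total weight of $\mathcal B(y)$ with one heaviest block removed. Then $y$ accounts for at most $\sigma(y)|F(y)\cap S|$ pairs, so it suffices to prove that
\begin{equation}\label{eq:layers}
\sum_{y\in Q}\sigma(y)=\sum_{i\geq1}\sum_{y\in Q}\max\big(|\mathcal B(y)\cap\mathcal M_i|-1,\,0\big)=O(r).
\end{equation}
All the sets of points and blocks involved have size $r^{O(1)}$, so we may use (b).

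For $i\geq2$, let $e_i$ be the number of incidences between $\mathcal M_i$ and the points of $Q$ lying in at least two of its blocks. Then $e_i\leq1.01(e_i/2+1.5|\mathcal M_i|)$, so $e_i\leq4|\mathcal M_i|$. The terms of \eqref{eq:layers} with $i\geq2$ therefore add up to at most $4\sum_{i\geq2}|\mathcal M_i|\leq4e_0=O(r)$.

For $i=1$, let $g$ and $g'$ count the pairs $(y,B)$ with $y\in Q$ and $B\in\mathcal B(y)$ in which $B$ has weight one and at least two, respectively. The definition of $Q$ gives $|Q|\leq g/3+2g'/3$. Let $v\leq g$ be the number of blocks of weight one which occur in these pairs. Each of them has a further incidence with its point in $S$. Applying (b) to $S\cup Q$ and to these blocks together with $\mathcal M_2$, we get
$$v+g+g'\leq1.01\big(r+|Q|+1.5v+1.5|\mathcal M_2|\big).$$
Hence $g+g'\leq O(r)+0.86g+0.68g'$, so $g+g'=O(r)$. This proves \eqref{eq:layers}.

Now let $S$ be a uniformly random $r$-subset of $Y$. A poor point $y$ satisfies $|F(y)\cap S|>10\eta r$ with probability at most $(e/10)^{10\eta r}\leq k^{-10}$. So the expected proportion of pairs of distinct points of $S$ which lie in $F(y)$ for some poor $y$ is at most $O(\eta)+k^{-9}=O(\eta)$. This expectation equals the corresponding proportion in $Y$. Finally, there are only $|Y|\leq\eta|Y|^2$ pairs with $z=z'$.
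\end{proof}

We now define the pattern. Let $(z,z')\in L_1$ if $F(z)\cap F(z')\neq\emptyset$, and let $(z,z')\in L_2$ if $z=z'$ or $|F(z)\cap F(z')|\geq2$. Define $F_i(z)$ in the same way as $F(z)$, but using only $B_1,\dots,B_{i-1}$. Join $z$ and $z'$ by arcs in both directions if, for some $i$, they belong to $B_i$, have different colours there, and satisfy
$$F_i(z)\cap F_i(z')=\emptyset,\qquad F_i(z)\cap B_i=\{z\},\qquad F_i(z')\cap B_i=\{z'\}.$$
In this case $B_i$ is the first block containing both points, and we call $i$ the index of the edge $zz'$.

Properties (P2) and (P3) are immediate. For (P1), consider a clique and let $zz'$ be an edge in it of largest index $i$. For any other vertex $y$ of the clique, one of $yz$ and $yz'$ has index $i$, as otherwise $y\in F_i(z)\cap F_i(z')$. So every vertex $y$ of the clique lies in $B_i$ and satisfies $F_i(y)\cap B_i=\{y\}$. Hence all its edges have index $i$. Its vertices then have distinct colours in $B_i$, so there are at most $s$ of them.

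\begin{proof}[Proof of Proposition \ref{prop:pattern} for $s\geq4$]
We use the pattern above, conditioned on the system being typical.

(i) By averaging, it suffices to check sparsity for two sets of equal size. Let $Y$ be their union. Since $\eta=\delta^2$ and $c$ is small, it is enough to show that $O(\eta|Y|^2)$ pairs of $Y^2$ are in the relation. If $|Y|\geq\rho k$, then every point is poor by \eqref{eq:sizes} and \eqref{eq:degrees}, so Lemma \ref{lem:poor} gives the claim for $L_1$.

If $|Y|\geq\rho^2k$, then $|F(y)\cap F(y')|\leq50\eta^3|Y|$ for all $y\neq y'$. There are fewer than $2/\eta$ rich points, since the sets $F(y)$ of $\lceil2/\eta\rceil$ of them would cover at least $2|Y|-O(\eta|Y|)>|Y|$ points of $Y$. So at most $(2/\eta)^2(50\eta^3|Y|)^2=O(\eta|Y|^2)$ pairs lie in $F(y)\cap F(y')$ for two distinct rich points. Together with Lemma \ref{lem:poor} and the bound $|Y|\leq\eta|Y|^2$ for the diagonal, this gives the claim for $L_2$.

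(ii) We bound, without conditioning, the probability that the system is typical and the desired vertices do not exist. Conditioning at most doubles this bound.

Expose $\pi$ first. If $c\leq1/(8s)$, then $sw/k\leq t^{-1/(4s)}$. So the probability that more than $w/4$ vertices repeat an earlier value of $\pi$ is at most $2^{sw}(sw/k)^{w/4}\leq t^{-w/(20s)}$. Otherwise, there are sets $W_a'\subset W_a$ of size $w'=\lceil3w/4\rceil$ on whose union $\pi$ is injective, and we identify them with their images in $Z$.

Now expose the coloured blocks in order. Call $(z_1,\dots,z_s)\in W_1'\times\dots\times W_s'$ \emph{available at time $i$} if it is independent in $\Gamma$ and the sets $F_i(z_a)$ are pairwise disjoint and have size at most $\sqrt k$. At most a $1/50$ fraction of the tuples contain an edge of $\Gamma$. If the final system is typical, then by (i) at most a $\binom s2\delta$ fraction contain a pair in $L_1$, because $w'\geq\rho k$. In that case, by \eqref{eq:degrees}, at least half of the tuples are available at all times.

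Condition on a choice of the first $i-1$ blocks for which at least half of the tuples are available at time $i$. For an available tuple, consider the event that $B_i$ contains $z_a$ with colour $a$ for each $a\in[s]$, and contains no other point of $\bigcup_a(W_a'\cup F_i(z_a))$. It has probability at least
$$(p/s)^s(1-p)^{sw+s\sqrt k}\geq\tfrac12(p/s)^s.$$
These events are disjoint for different tuples, and each of them makes its tuple a clique. Hence the probability that the system is typical and the desired vertices do not exist is at most $\exp\big(-\frac N4(pw'/s)^s\big)$.

By the choice of $k$, we have $k^{s-3/2}\leq\eta^{s-3/2}t^{s-1}(\log t)^{s-3}$ and $\ell\geq\log t$. Therefore
$$Np^sw^{s-1}\geq\tfrac12\sqrt\eta\,k^{3/2-s}\ell^{s-2}t^{s-1}\geq\tfrac12\eta^{2-s}\log t.$$
For small $c$, the last probability is thus at most $t^{-w}$. In total, (ii) fails with probability at most $2(t^{-w/(20s)}+t^{-w})\leq t^{-cw}$.
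\end{proof}

\section{Concluding remarks}

We finish with the barrier mentioned in the introduction. It refines the argument in the concluding remarks of \cite{JS} by means of the following theorem of Cooper and Mubayi \cite{CM}. Suppose that an $s$-uniform hypergraph, where $s\geq3$, has maximum degree at most $\Delta$, and that for each $2\leq i\leq s-1$ every set of $i$ vertices lies in at most $\Delta^{(s-i)/(s-1)}/f$ edges, where $f\geq2$. Then its chromatic number is $O((\Delta/\log f)^{1/(s-1)})$.

\begin{proposition}\label{prop:barrier}
Fix $s\geq3$ and $\eps>0$. If $G$ is a $K_{s+2}$-free graph with $n$ vertices, $e$ edges and at least $\eps(e/n)^3$ triangles, then
$$\alpha_s(G)=\Omega\left(n^{\frac{2s-3}{4s-5}}(\log n)^{\frac2{4s-5}}\right).$$
\end{proposition}

\begin{proof}
Let $m=\alpha_s(G)$. We may assume that $m\leq\sqrt n$. The common neighbours of the ends of an edge span no $K_s$, so each edge is in at most $m$ triangles. Thus $\eps(e/n)^3\leq em$, which gives $e=O(n^{3/2}m^{1/2})$. Also, each set of $i\geq2$ vertices is in at most $m^{s-i}$ copies of $K_s$, and there are at most $em^{s-2}$ copies in total.

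Put $f=(n/m)^{1/(2s-2)}$. For a suitable constant $C'\geq1$, at least half of the vertices are in at most $\Delta=C'(mf)^{s-1}$ copies of $K_s$. The copies of $K_s$ on these vertices form a hypergraph satisfying the conditions above. Its largest colour class shows that $m=\Omega(n(\log n/\Delta)^{1/(s-1)})$, which rearranges to $m^{4s-5}=\Omega(n^{2s-3}\log^2n)$.
\end{proof}

For $s\geq4$ we have not been able to close the gap between Theorem \ref{thm:main} and Proposition \ref{prop:barrier}. Our deduction of Theorem \ref{thm:main} works equally well with $\kappa=2$, so it would suffice to prove Proposition \ref{prop:pattern} with this value for every $s$. The extra logarithm enters through the union bound in Lemma \ref{lem:typical}(c), which controls $L_2$ only on sets of at least logarithmic size. The power of $n$ in $f_{s,s+2}(n)$ remains undetermined for every $s\geq3$.

\begin{thebibliography}{99}

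\bibitem{AR} N.~Alon and V.~R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica} 25 (2005), 125--141.

\bibitem{Bra} D.~Brada\v c. Off-diagonal Ramsey numbers. arXiv:2605.28793, 2026.

\bibitem{BJS} D.~Brada\v c, O.~Janzer and R.~Sarkar. On the asymptotics of the Erd\H os--Rogers function. arXiv:2609.37987, 2026.

\bibitem{Chen} K.~Chen. Improved bounds for off-diagonal Ramsey numbers. arXiv:2612.25670, 2026.

\bibitem{CM} J.~Cooper and D.~Mubayi. Coloring sparse hypergraphs. \emph{SIAM J. Discrete Math.} 30 (2016), 1165--1180.

\bibitem{DRR} A.~Dudek, T.~Retter and V.~R\"odl. On generalized Ramsey numbers of Erd\H os and Rogers. \emph{J. Combin. Theory Ser. B} 109 (2014), 213--227.

\bibitem{DR} A.~Dudek and V.~R\"odl. On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers. \emph{Combinatorica} 31 (2011), 39--53.

\bibitem{ER} P.~Erd\H os and C.~A.~Rogers. The construction of certain graphs. \emph{Canad. J. Math.} 14 (1962), 702--707.

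\bibitem{GJ} W.~T.~Gowers and O.~Janzer. Improved bounds for the Erd\H os--Rogers function. \emph{Adv. Comb.} 2020:3, 27pp.

\bibitem{JS} O.~Janzer and B.~Sudakov. Improved bounds for the Erd\H os--Rogers $(s,s+2)$-problem. \emph{Random Structures Algorithms}, 2025.

\bibitem{MV} S.~Mattheus and J.~Verstra\"ete. The asymptotics of $r(4,t)$. \emph{Ann. of Math.} 199 (2024), 919--941.

\bibitem{MSV} R.~Morris, J.~Sahasrabudhe and J.~Verstra\"ete. On the Erd\H os--Rogers function. arXiv:2607.16118, 2026.

\bibitem{Sud} B.~Sudakov. Large $K_r$-free subgraphs in $K_s$-free graphs and some other Ramsey-type problems. \emph{Random Structures Algorithms} 26 (2005), 253--265.

\bibitem{Wol} G.~Wolfovitz. $K_4$-free graphs without large induced triangle-free subgraphs. \emph{Combinatorica} 33 (2013), 623--631.

\bibitem{Hex} A tight lower bound for the Ramsey number $r(4,t)$. arXiv:2612.25127, 2026.

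\end{thebibliography}

\end{document}
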